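\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ov}{\overline}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\zeros}{\operatorname{div}}
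\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}

\begin{document}

\title[Rational points over finitely generated fields]
{The number of rational points with bounded height over finitely generated fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove logarithmic versions of the theorems of Schanuel and Birch for
Moriwaki heights over every finitely generated field of transcendence degree
$d\geq1$ over $\QQ$. The number of points of height at most $T$ on $\PP^{n-1}$
is $\exp((n\sigma+o(1))T^{d+1})$, where $\sigma$ is given by arithmetic
intersection numbers. For a hypersurface of degree $k$ whose smooth locus
contains a large rational linear space, the factor $n$ becomes $n-k^{d+1}$.
The proof is a form of the circle method which uses an Okounkov body in place of
major and minor arcs.
\end{abstract}

\maketitle

\section*{Introduction}

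Let $K$ be a finitely generated extension of $\QQ$ of transcendence degree
$d\geq1$, and put $\delta=d+1$. Fix a fine polarization
$(B;\ov H_1,\dots,\ov H_d)$ of $K$ in the sense of \cite[\S3.3]{Mo}. For
instance, the $\ov H_i$ may be any nef and big hermitian line bundles on a
projective arithmetic variety $B$ with function field $K$. Let $h$ be the
associated height \cite{MoHt}. For a closed subscheme $X$ of $\PP^{n-1}_K$, put
\[
N(X,T)=\#\{x\in X(K)\mid h(x)\leq T\}.
\]
As an application of his estimates for the number of algebraic cycles, Moriwaki
\cite[\S6.2]{Mo} proved that $\log N(\PP^{n-1},T)=O(T^{\delta})$, and that the
exponent $\delta$ cannot be lowered.

Over a number field one knows how the count depends on the variety. It has order
$e^{nT}$ for $\PP^{n-1}$ by Schanuel \cite{Sc}. It has order $e^{(n-k)T}$ for a
smooth hypersurface of degree $k$ in many variables with a rational point, by
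Birch \cite{Bi2}. These are basic cases of the Batyrev--Manin conjecture
\cite{BM}. The purpose of this paper is to find their counterparts over $K$.
Define
\[
\sigma=\sup_{\ov L}\
\frac{(\ov L^{\delta})}{\delta!\,(\ov L\cdot\ov H_1\cdots\ov H_d)^{\delta}},
\]
where $\ov L$ runs over the nef and big $C^\infty$-hermitian line bundles on
birational models of $B$ dominating $B$. We shall see that $0<\sigma<\infty$.
If all the $\ov H_i$ equal one nef and big $\ov H$, then
$\sigma^{-1}=\delta!\,(\ov H^{\delta})^{d}$.

\begin{Main}[Projective spaces]\label{thm:A}
For every $n\geq2$,
\[
\lim_{T\to\infty}\frac{\log N(\PP^{n-1},T)}{T^{\delta}}=n\sigma .
\]
\end{Main}

\begin{Main}[Hypersurfaces]\label{thm:B}
Let $X\subset\PP^{n-1}_K$ be a hypersurface of degree $k\geq2$.
\begin{enumerate}
\item If $X$ is smooth and $n\geq r_0:=2^{k+2}(2k+2)^{2\delta}$, then
\[
\log N(X,T)\leq\big((n-k^{\delta})\sigma+o(1)\big)T^{\delta}.
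\]
\item There is an effectively computable integer $r_1$, depending only on $k$
and $d$, with the following property. If the smooth locus of $X$ contains a
$K$-linear subspace $\PP^{r_1-1}$, then
\[
\lim_{T\to\infty}\frac{\log N(X,T)}{T^{\delta}}=(n-k^{\delta})\sigma .
\]
\end{enumerate}
\end{Main}

The coefficients of the equation are arbitrary elements of $K$. When $n$ is large
in terms of $k$ and $d$, every smooth $X$ satisfies the hypothesis of (2) after a
finite extension of $K$. Such an extension is also allowed in \cite{BM}. Note
that $\operatorname{ch}_\delta(T_X)=(n-k^\delta)\,c_1(\OO(1))^\delta/\delta!$.
So the role played by the anticanonical class over number fields is taken here by
the $\delta$-th Chern character.

Here is the simplest case. Let $F\in\ZZ[x_1,\dots,x_n]$ be a nonsingular form of
odd degree $k$, with $n$ large in terms of $k$. Then the number of coprime
solutions $x\in\ZZ[t]^n$ of $F(x)=0$ such that
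\[
\int_{\CC}\log\max_i|x_i(z)|\,\frac{dA(z)}{\pi(1+|z|^2)^2}\leq T
\]
is $\exp((n-k^2+o(1))T^2)$. Here $dA$ is Lebesgue measure.

Over global function fields the circle method has been applied to smooth
hypersurfaces by Browning and Vishe \cite{BV} and by Hase-Liu \cite{HL}, among
others. A version for maps from $\PP^2$ appears in \cite{BY}. In our setting the
degree and the size of the coefficients of a solution grow together. The system
of equations over $\ZZ$ therefore grows with $T$, and results for a fixed system
do not apply. We know of no earlier determination of the limits above.

The proof has three parts. First, we attach to each additive character of $K$ a
set of lattice points in an arithmetic Okounkov body, of the kind introduced by
Yuan \cite{Yu}. We bound the measure of the characters with a given set by a
packing argument, modelled on the decoding method of Feng and Rao \cite{FR}.
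Together with Weyl differencing and the positivity of multilinear exponential
sums (cf.\ \cite{Bi2,Lo}), this gives sharp upper bounds for $F$ and for systems
of its polar forms. Second, we deduce the lower bound from these upper bounds,
without forming a singular series. For this we make the equations linear along
suitable linear spaces, as in the classical proofs of unirationality
(cf.\ \cite{HMP}), and take a second moment. Third, the arithmetic Hodge index
theorem and a compactness argument carry the result from small sections to
points of bounded height.

\section{Notations and Conventions}

\subsection{}
A \emph{model} of $K$ is a normal projective arithmetic variety with function
field $K$ and smooth generic fiber. Pulling back the $\ov H_i$ does not change
$h$. So we assume that $B$ is a model, and we only use models of $K$ which
dominate $B$. The words ample, nef and big have the meaning of
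\cite[\S3.2]{Mo}. Parentheses denote arithmetic intersection numbers.

\subsection{}
Consider a pair $\ov D=(D,g)$, where $D=\sum a_\Gamma\Gamma$ is a Weil divisor
with real coefficients on a model, and $g$ is an integrable function on its
complex points. We put
\begin{align*}
\deg\ov D&=\sum a_\Gamma\,(\ov H_1\cdots\ov H_d\,|\,\Gamma)
+\int g\,c_1(\ov H_1)\wedge\dots\wedge c_1(\ov H_d),\\
V(\ov D)&=\{f\in K^\times\mid \zeros(f)+D\geq0,\ \log|f|\leq g\}\cup\{0\}.
\end{align*}
The degree is monotone in $D$ and $g$, and it vanishes on
$\widehat{\zeros}(f)=(\zeros(f),-\log|f|)$. For a finite set $S\subset K$ with a
nonzero element, put
\[
D_S=\sum_\Gamma\max_{f\in S}(-\ord_\Gamma f)\,\Gamma,\qquad
g_S=\log\max_{f\in S}|f|,\qquad h(S)=\deg(D_S,g_S).
\]
Then $h(S)\geq0$ is independent of the model and monotone in $S$, and
$h(SS')=h(S)+h(S')$. The height of a point is $h$ of its set of coordinates. A
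linear change of coordinates alters it by $O(1)$.

\subsection{}
We call $\ov D$ \emph{admissible} if the following hold: $D$ is effective with
integer coefficients; $g\geq\log2$; $g$ is a continuous Green function for $D$,
invariant under complex conjugation; and $V(\ov D)$ generates the field $K$.
Green functions are normalized so that $g+\log|f|$ is continuous for a local
equation $f$.

For an admissible pair and real $t\geq0$ we write
$V_t=V(\lfloor t\rfloor\ov D)$. This is the set of points of a lattice of rank
$O((1+t)^d)$ in a symmetric convex body. We have
\begin{equation}\label{eq:filt}
1\in V_0,\qquad V_sV_t\subset V_{s+t},\qquad V_t\pm V_t\subset V_{t+1},\qquad
h(V_t)\leq t\deg\ov D .
\end{equation}
In particular, a sum of $M$ elements of $V_t$ lies in
$V_{t+\lceil\log_2M\rceil}$.

\subsection{}
We use the following known results.
\begin{itemize}
\item[(R1)] \cite[\S\S3.3, 3.4, 6.2]{Mo}. Polarizations by ample hermitian line
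bundles are fine. The heights $h,h'$ on a fixed projective space given by two
fine polarizations satisfy $h'=O(h+1)$. Moreover
$\log N(\PP^1,T)=O(T^\delta)$ for $T\geq 1$.
\item[(R2)] \cite{MoVol}. If $\ov L$ is nef on a model, then the logarithm of
the number of sections of $jL$ of supremum norm at most $1$ is
$(\ov L^\delta)j^\delta/\delta!+o(j^\delta)$.
\item[(R3)] \cite[Proposition~2.1]{LM}. Suppose that
$\bigcup_{m\geq0}\{m\}\times\Gamma_m$ is a semigroup which generates the group
$\ZZ^{1+\delta}$, and that $\Gamma_m\subset[0,Cm]^\delta$. Then the closure
$\Delta$ of $\bigcup_{m\geq1}\Gamma_m/m$ is a convex body, and
$\#\Gamma_m=(\vol\Delta+o(1))m^\delta$.
\item[(R4)] (Hodge index theorem.) Let $\ov A$ be ample on a regular projective
arithmetic variety $B'$ of dimension $\delta$. Let $\ov M$ be a real linear
combination of $C^\infty$-hermitian line bundles with
$(M_\QQ\cdot A_\QQ^{d-1})=0$ and $(\ov M^2\cdot\ov A^{d-1})=0$. Then $M=0$ in
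$\Pic(B')\otimes\RR$. See \cite[Theorems~A and~B]{MoHodge}; for real
coefficients see also \cite[\S2.2]{MoDir}, combined with Zariski's lemma
\cite[Lemma~1.3]{MoHodge}.
\item[(R5)] \cite{GZ}. On a compact connected K\"ahler manifold $(Y,\omega)$,
the $C\omega$-plurisubharmonic functions $\varphi$ with $\sup\varphi=0$ form a
compact subset of $L^1$. For continuous $\psi$, the function
$\varphi\mapsto\sup(\varphi-\psi)$ on $C\omega$-plurisubharmonic functions is
upper semicontinuous in the $L^1$-topology (Hartogs' lemma).
\end{itemize}

\subsection{}
The integer $m$ tends to infinity. Implied constants and $o$-terms may depend on
all the data fixed before $m$, but never on a character or on a point being
counted. For $\theta\in\RR/\ZZ$ we write $\|\theta\|$ for the distance to $0$,
and $\ee(\theta)=\exp(2\pi i\theta)$.

\section{Preliminaries}

In Sections 2--4 we fix an admissible pair $\ov D=(D,g)$ on a model.

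\subsection{Valuations}
Let $p$ be a prime over which the model is smooth, and let $z$ be an
$\FF_p$-point outside the support of $D$. We can take $p$ arbitrarily large and
$z$ in any given nonempty open set, by reducing a closed point of the generic
fiber at primes of degree one.

Choose regular parameters $p,\tau_1,\dots,\tau_d$ at $z$. The successive orders
of vanishing define a surjective valuation $\nu:K^\times\to\ZZ^\delta$, where
$\ZZ^\delta$ has the lexicographic order. Its valuation ring dominates $\OO_z$
and has residue field $\FF_p$. We write $\nu(S)$ for $\nu(S\setminus\{0\})$, and
$\Gamma_t=\nu(V_t)$.

\begin{Lemma}\label{lem:digits}
\textup{(1)} A finite set $S\subset K$ has at most $p^{\#\nu(S-S)}$ elements.

\textup{(2)} Let $z_w\in K$ satisfy $\nu(z_w)=w$, for $w$ in a finite set. Then
the sums $\sum c_wz_w$ with $c_w\in\{0,\dots,p-1\}$ are distinct.
\end{Lemma}

\begin{proof}
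(1) Let $w$ be the least element of $\nu(S-S)$. Then $S$ meets at most $p$ cosets
of $\{\nu>w\}$. Apply induction to its part in each coset.

(2) The valuation of the difference of two such sums is the least $w$ at which
their coefficients differ.
\end{proof}

We call the sums in (2) \emph{digit sums}.

\begin{Proposition}\label{prop:body}
There is a convex body $\Delta\ni0$ such that, with
$\Delta_t=t\Delta\cap\ZZ^\delta$, we have $\Gamma_t\subset\Delta_t$ and
$\#(\Delta_t\setminus\Gamma_t)=o(t^\delta)$. Moreover,
\[
\log\#V_t=(v+o(1))t^\delta,\qquad\text{where }
v=v(\ov D)=\vol(\Delta)\log p>0 .
\]
In particular, $v$ does not depend on $p$ or $\nu$.
\end{Proposition}

\begin{proof}
A nonzero $f\in V_m$ is regular at $z$, so the coordinates of $\nu(f)$ are
nonnegative. The pair $m\ov D+\widehat{\zeros}(f)$ is effective, and its degree
for an ample polarization is $O(m)$. Hence the order $e$ of $f$ along the
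component $Y\ni z$ of the fiber over $p$ is $O(m)$.

Fix an effective Cartier divisor $E\geq D$ which avoids $z$. The restriction of
$f/p^e$ to $Y$ is a nonzero section of $mE|_Y$. So the other coordinates of
$\nu(f)$ are $O(m)$, by the boundedness of geometric Okounkov bodies
\cite[\S1]{LM}.

The semigroup $\bigcup\{m\}\times\Gamma_m$ generates $\ZZ^{1+\delta}$, because
$1\in V_m$ and the ring $\bigcup V_m$ has fraction field $K$. Thus (R3) gives the
first assertion. By Lemma~\ref{lem:digits} and \eqref{eq:filt},
$\#V_m\leq p^{\#\Gamma_{m+1}}$ and $p^{\#\Gamma_m}\leq\#V_{m+O(\log m)}$. The
second assertion follows.
\end{proof}

We put
\[
Q=\exp(vm^\delta),\qquad\text{so that}\qquad
\#V_{am+o(m)}=Q^{a^\delta+o(1)}\quad(a>0).
\]
A quantity is \emph{negligible} if it is $O(Q^{-A})$ for every $A$.

\subsection{The constant $\sigma$}

\begin{Proposition}\label{prop:sigma}
Every admissible pair has positive degree, and
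\[
0<\sigma=\sup_{\ov D\text{ admissible}}\frac{v(\ov D)}{(\deg\ov D)^\delta}
<\infty .
\]
\end{Proposition}

\begin{proof}
The points $(1:f)$ with $f\in V_m$ have height at most $m\deg\ov D$. By (R1),
$\deg\ov D>0$ and the supremum is finite.

Let $\ov L$ be nef and big. A suitable multiple of $\ov L$ has a nonzero section
$s$ of norm at most $1/2$, and its sections of norm at most $1$ define a
birational map. Then $(\zeros(s),-\log\|s\|)$ is admissible. By (R2), $\sigma$ is
at most the supremum.

Conversely, fix an admissible $\ov D$ and a large $m$. Take a model on which the
fractional ideal generated by $V_m$ is an invertible sheaf $L$. Metrize $L$ by
\[
\|f\|=|f|\Big(\sum_{y\in V_m}|y|^{2e}\Big)^{-1/(2e)},
\]
where $e$ is a large integer. This metric is smooth and semipositive. The
elements of $V_m$ generate $L$ and have norm at most $1$. The section $1$ has
norm at most $1/2$, since $2\in V_m$. So $\ov L$ is nef and big. For large $e$,
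\[
(\ov L\cdot\ov H_1\cdots\ov H_d)\leq h(V_m)+1\leq m\deg\ov D+1 .
\]
Let $P_m$ be the convex hull of $\Gamma_m$. For large $m$ the set $\Gamma_m\ni0$
generates $\ZZ^\delta$. By (R3), the products of $j$ elements of $V_m$ have
$(\vol P_m+o(1))j^\delta$ distinct valuations as $j\to\infty$. Their digit sums
are sections of $jL$ of norm $O(j^\delta)$. These acquire norm at most $1$ after
multiplication by $O(\log j)$ copies of the section $1$. By (R2),
$(\ov L^\delta)/\delta!\geq\vol(P_m)\log p$. Since
$\vol(P_m)/m^\delta\to\vol\Delta$, we obtain
$v(\ov D)\leq\sigma(\deg\ov D)^\delta$.
\end{proof}

\subsection{Additive characters}
Let $\widehat K=\operatorname{Hom}(K,\RR/\ZZ)$ be the compact dual of the
discrete additive group $K$, with its Haar probability measure. For a finitely
supported measure $\mu$ on $K$, put $\widehat\mu(\chi)=\sum_y\mu(y)\ee(\chi(y))$.

\begin{Lemma}\label{lem:bohr}
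Fix $0<\tau<1/2$. The set of $\chi\in\widehat K$ with $\|\chi(y)\|\leq\tau$ for
all $y\in V_t$ has measure at least $\exp(-(v+o(1))t^\delta)$.
\end{Lemma}

\begin{proof}
Let $G$ be the group generated by $V_t$, of rank $e=O(t^d)$. Let
$P\subset G\otimes\RR$ be the convex hull of $V_t$, so that $P\cap G=V_t$. Give
$G$ and its dual lattice covolume one. The inequalities of van der Corput and
Mahler \cite{Ca} give $\vol P\leq2^e\#V_t$ and
$\vol P\cdot\vol P^\circ\geq4^e/(e!)^2$, where $P^\circ$ is the polar body.

Distinct linear forms in $\tau P^\circ$ define distinct characters of $G$, and
these have the required property. The restriction $\widehat K\to\widehat G$ is
surjective, so it preserves Haar measure. Hence our set has measure at least
$(2\tau)^e/((e!)^2\#V_t)$. Finally, $e\log e=o(t^\delta)$.
\end{proof}

From now on we put $\eta=\exp(-\sqrt m)$.

\begin{Lemma}\label{lem:smooth}
Fix $b>0$. There is a probability measure $\mu_b$ on $V_{bm+O(\sqrt m)}$,
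independent of $\nu$, with the following properties. Its transform
$\widehat\mu_b$ is nonnegative. Moreover, $\widehat\mu_b(\chi)$ is negligible
unless $\|\chi(y)\|\leq\eta$ for all $y\in V_{bm}$.
\end{Lemma}

\begin{proof}
Choose a maximal subset $G\subset V_{bm}$ whose subset sums are distinct. Then
$2^{\#G}\leq\#V_{bm+\lceil\log_2\#G\rceil}$, so $\#G=O(m^\delta)$. By maximality,
every element of $V_{bm}$ is a combination of $G$ with coefficients $0,\pm1$.

Put $M=\lceil\eta^{-3}\rceil$. Let $\mu_b$ be the law of
$\sum_{y\in G}\sum_{i=1}^M(\epsilon_{y,i}-\epsilon'_{y,i})y$, where all
$\epsilon_{y,i},\epsilon'_{y,i}$ are independent and uniform in $\{0,1\}$. Then
\[
\widehat\mu_b(\chi)=\prod_{y\in G}\cos^{2M}(\pi\chi(y)).
\]
If $\|\chi\|>\eta$ somewhere on $V_{bm}$, then $\|\chi\|>\eta/\#G$ somewhere on
$G$. In that case $\widehat\mu_b(\chi)\leq\exp(-M\eta^2/(\#G)^2)$, which is
negligible.
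\end{proof}

\section{The measure of characters with a large annihilator}

Fix real numbers $a,b\geq1$. For $\alpha\in\widehat K$, define
\begin{align*}
J(\alpha)&=\{x\in V_{am+m^{2/3}}\mid
\|\alpha(xy)\|\leq\eta\text{ for all }y\in V_{bm}\},\\
S(\alpha)&=\Delta_{am}\cap\nu\big(J(\alpha)-J(\alpha)\big),\qquad
\rho(\alpha)=\#\Delta_{am}-\#S(\alpha).
\end{align*}
The number $\rho(\alpha)$ serves as the rank of the pairing
$(x,y)\mapsto\alpha(xy)$. By Lemma~\ref{lem:digits}(1),
\begin{equation}\label{eq:J}
\#J(\alpha)\leq Q^{a^\delta+o(1)}p^{-\rho(\alpha)}.
\end{equation}
The next proposition takes the place of the usual estimate for the measure of
the major arcs.

\begin{Proposition}\label{prop:core}
If $q\geq2(a+b+1)^\delta$, then
\[
\int_{\widehat K}p^{-q\rho(\alpha)}\,d\alpha
\leq Q^{-(a+b)^\delta+(a^\delta+b^\delta)/\log p+o(1)}.
\]
\end{Proposition}

\begin{proof}
\textbf{Step 1:} We show that the annihilator on the other side is also large.
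Put $W=V_{am+2m^{2/3}}$ and
\[
J'(\alpha)=\{y\in V_{bm}-V_{bm}\mid
\|\alpha(xy)\|\leq1/(10p)\text{ for all }x\in W\}.
\]
Let $S'(\alpha)=\Delta_{bm}\cap\nu(J'(\alpha))$. We claim that
\begin{equation}\label{eq:dual}
\#\Delta_{bm}-\#S'(\alpha)\leq\rho(\alpha)+o(m^\delta).
\end{equation}

For each $w\in S(\alpha)$ choose an element of $J(\alpha)-J(\alpha)$ of valuation
$w$. Let $U$ be the set of their digit sums. Then
$\#U=Q^{a^\delta+o(1)}p^{-\rho(\alpha)}$. For large $m$ we have $U\subset W$, and
$\|\alpha(xy)\|\leq1/20$ for $x\in U$ and $y\in V_{bm}$.

Let $\Omega$ be the set of characters with $\|\chi\|\leq1/(20p)$ on $W$. By
Lemma~\ref{lem:bohr}, its measure is at least $Q^{-a^\delta-o(1)}$. For
$y\in V_{bm}$, the translate $\alpha(y\,\cdot)+\Omega$ lies in the set of
characters with $\|\chi\|\leq1/10$ on $U$. On that set
$|\sum_{x\in U}\ee(\chi(x))|\geq\#U/2$, so its measure is at most $4/\#U$ by
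Parseval's identity.

Hence some character lies in at least $Q^{b^\delta-o(1)}p^{-\rho(\alpha)}$ of the
translates. The differences of the corresponding elements $y$ belong to
$J'(\alpha)$. Since $\nu(J'(\alpha))\subset\Delta_{bm+1}$,
Lemma~\ref{lem:digits}(1) gives \eqref{eq:dual}.

\smallskip
\textbf{Step 2:} Write $w\in\Delta_{(a+b)m}$ as $w_1+w_2$, where
$w_1=\lfloor aw/(a+b)\rfloor$ in each coordinate. Unless $w$ is within bounded
distance of the boundary, $w_1\in\Delta_{am}$ and $w_2\in\Delta_{bm}$. The fibers
of $w\mapsto w_1$ and of $w\mapsto w_2$ have at most $(a+b+1)^\delta$ elements.
By \eqref{eq:dual},
\begin{equation}\label{eq:sumset}
\#\big(S(\alpha)+S'(\alpha)\big)\geq\#\Delta_{(a+b)m}-q\rho(\alpha)-o(m^\delta).
\end{equation}

\smallskip
\textbf{Step 3:} Fix sets $S,S'$, and let $Z$ be the set of $\alpha$ with
$S(\alpha)=S$ and $S'(\alpha)=S'$. We claim that $Z$ has measure at most
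$p^{-\#(S+S')}$.

Let $\alpha,\alpha'\in Z$ and $w\in S+S'$. There are $x\in J(\alpha)-J(\alpha)$
and $y\in J'(\alpha')$ with $\nu(xy)=w$. For large $m$,
\begin{equation}\label{eq:vote}
\|(\alpha-\alpha')(xy)\|\leq4\eta+1/(10p)<1/p .
\end{equation}
The group $\{\nu\geq w\}/\{\nu>w\}$ has order $p$. Choose
$\chi_w\in\widehat K$ which is trivial on $\{\nu>w\}$ and nontrivial on
$\{\nu\geq w\}$. Consider $\chi=\sum_{w\in S+S'}c_w\chi_w$ with integers
$|c_w|<p$, not all zero. If $w$ is the largest index with $c_w\neq0$, then
$\|\chi(f)\|\geq1/p$ for every $f$ of valuation $w$. By \eqref{eq:vote},
$\chi\notin Z-Z$. So the translates of $Z$ by the sums $\sum c_w\chi_w$ with
$0\leq c_w<p$ are disjoint. This proves the claim.

\smallskip
The function $\rho$ is constant on $Z$. By \eqref{eq:sumset} and Step~3, each
nonempty $Z$ contributes at most $Q^{-(a+b)^\delta+o(1)}$ to the integral. The
number of pairs $(S,S')$ is at most
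$2^{\#\Delta_{am}+\#\Delta_{bm}}\leq Q^{(a^\delta+b^\delta)/\log p+o(1)}$.
\end{proof}

In each application, the quantity to be estimated does not depend on $p$, and
neither does $Q$. We can therefore remove the term containing $1/\log p$ by
letting first $m$ and then $p$ tend to infinity.

\section{The number of small solutions}

\subsection{Polar systems}
Let $F$ be a form of degree $k\geq2$ in $n$ variables over $K$. Regard $K^r$ as
the span of the first $r$ basis vectors of $K^n$. We assume throughout this
section that
\begin{equation}\label{eq:smooth}
\nabla F(y)\neq0\quad\text{for all }y\in\ov K^{\,r}\setminus\{0\}.
\end{equation}
After scaling $F$, we may assume that its coefficients lie in $\bigcup V_m$. Our
aim is the following result.

\begin{Theorem}\label{thm:box}
Let $Z_m$ be the number of $x\in V_m^n$ with $F(x)=0$.
\begin{enumerate}
\item If $r\geq r_0$, then $Z_m\leq Q^{n-k^\delta+o(1)}$.
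\item There is an effectively computable $r_1=r_1(k,d)\geq r_0$ such that, if
$r\geq r_1$ and $F$ vanishes on $K^r$, then $Z_m=Q^{n-k^\delta+o(1)}$.
\end{enumerate}
\end{Theorem}

We shall prove a more general statement. Let $s\geq0$, and let
$\xi=(x,u_1,\dots,u_s)$ be uniformly distributed in the box
\[
\mathcal B_m=V_{2m}^n\times(V_m^r)^s .
\]
For a multiset $I=\{i_1,\dots,i_j\}$ of elements of $\{1,\dots,s\}$, put $|I|=j$
and
\[
F_I(\xi)=(\partial_{u_{i_1}}\cdots\partial_{u_{i_j}}F)(x),
\]
where $\partial_u$ is the derivative in the direction $u$. On $\mathcal B_m$ the
form $F_I$ takes values in $V_{(2k-j)m+O(1)}$. We write $I+I'$ for the union of
multisets, and $I!$ for the product of the factorials of the multiplicities.

A \emph{system} is a set $\cE$ of such multisets, each of size at most $k-1$. Its
\emph{solutions} are the $\xi$ with $F_I(\xi)=0$ for all $I\in\cE$. Put
\[
\kappa(\cE)=\sum_{I\in\cE}(2k-|I|)^\delta,\qquad q=2(2k+2)^\delta .
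\]
Theorem~\ref{thm:box} is the case $s=0$, $\cE=\{\emptyset\}$ of
Propositions~\ref{prop:upper} and~\ref{prop:lower} below. These give it for even
indices, and $Z_m$ is monotone in $m$.

\subsection{Upper estimate}

\begin{Proposition}\label{prop:upper}
If $r\geq r_0\cdot\#\cE$, then, uniformly in $(f_I)\in K^{\cE}$,
\[
\Pr\big(F_I(\xi)=f_I\text{ for all }I\in\cE\big)\leq Q^{-\kappa(\cE)+o(1)} .
\]
\end{Proposition}

\begin{proof}
Let $\Phi(y_1,\dots,y_k)=\partial_{y_1}\cdots\partial_{y_k}F$. Let
$\Psi(y_1,\dots,y_{k-1})\in K^n$ be its vector of coefficients as a linear form
in $y_k$. Choose $\nu$ so that $p\geq k^2$ and \eqref{eq:smooth} remains true
after reduction at $z$.

\smallskip
\textbf{Step 1:} We smooth the distribution of $\xi$. For each
$I=\{i_1,\dots,i_j\}\in\cE$ we introduce random vectors $y_1,\dots,y_k$. All of
them, for all $I$, are independent. Put $\theta_i=1$ for $i\leq j$, and
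$\theta_i=2$ for $j<i<k$. For $i<k$ let
\[
y_i=\sum_{w\in\Gamma_{\theta_im}}c_{i,w}z_{i,w}\in K^r .
\]
Here $z_{i,w}\in V_{\theta_im}$ is a fixed element of valuation $w$, and the
digits $c_{i,w}$ are independent and uniform in $\{0,\dots,p-1\}^r$. Let
$y_k\in K^n$ have independent coordinates with the law $\mu_2$ of
Lemma~\ref{lem:smooth}.

Take an independent uniform point of
$V_{2m+m^{2/3}}^n\times(V_{m+m^{2/3}}^r)^s$. For each $I$, add $y_1,\dots,y_j$ to
its components $u_{i_1},\dots,u_{i_j}$ respectively, and add $y_{j+1},\dots,y_k$
to its component $x$. Call the result $\xi'$. It takes each value in
$\mathcal B_m$ with probability at least $Q^{-o(1)}/\#\mathcal B_m$. By
orthogonality, the probability in the statement is at most
\begin{equation}\label{eq:orth}
Q^{o(1)}\int_{\widehat K^{\cE}}|\Sigma|\,\prod_Id\alpha_I,\qquad
\Sigma=\EE\,\ee\Big(\sum_{I}\alpha_I(F_I(\xi'))\Big).
\end{equation}

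\smallskip
\textbf{Step 2:} Fix $I$, and apply the Cauchy--Schwarz inequality once in each
of its vectors $y_1,\dots,y_k$. All the forms $F_{I'}$ have total degree $k$, and
their multidegrees in $(x,u_1,\dots,u_s)$ are distinct. So the resulting $k$-fold
difference kills $F_{I'}$ for $I'\neq I$, and turns $F_I$ into $I!\,\Phi$. With
$\alpha=I!\,\alpha_I$ we obtain
\[
|\Sigma|^{2^k}\leq\beta:=\EE\,\ee\big(\alpha(\Phi(Y_1,\dots,Y_k))\big),
\]
where $Y_i$ is the difference of two independent copies of $y_i$. For $i<k$, the
digits of $Y_i$ are independent and uniform modulo $p$, and their laws have
nonnegative Fourier transform.

We use the notation of Section~3 with
\[
a=\theta_1+\dots+\theta_{k-1}=2k-2-j,\qquad b=2 .
\]
Averaging over $Y_k$ gives
\[
\beta=\EE\,\Theta(\Psi(Y_1,\dots,Y_{k-1})),\qquad
\Theta(f_1,\dots,f_n)=\prod_{l=1}^n\widehat\mu_2(\alpha(f_l\,\cdot))^2\in[0,1].
\]
The coordinates of $\Psi$ lie in $V_{am+O(\log m)}$. Hence $\Theta(\Psi)$ is
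negligible unless they all lie in $J(\alpha)$.

We also need a monotonicity property. Let $Y_1',\dots,Y'_{k-1}$ be independent
random vectors whose laws have nonnegative Fourier transform. Then, for fixed
vectors $t_i$,
\begin{equation}\label{eq:shift}
\EE\,\Theta\big(\Psi(t_1+Y_1',\dots,t_{k-1}+Y'_{k-1})\big)
\leq\EE\,\Theta\big(\Psi(Y_1',\dots,Y'_{k-1})\big).
\end{equation}
Indeed, write the left side as an average of $\ee(\alpha(\Phi))$, and average
first over $Y_1'$. The result is a number of modulus one times a nonnegative
number independent of $t_1$. So replacing $t_1$ by $0$ does not decrease the
average. Now repeat this for $t_2,\dots,t_{k-1}$.

\smallskip
\textbf{Step 3:} We gain a fixed factor from each missing valuation. Fix
$\gamma\in\{0,\dots,a-1\}^\delta$. For $w\in\ZZ^\delta$, put
$w_1=\theta_1w+\gamma$ and $w_i=\theta_iw$ for $1<i<k$. Thus
$\sum w_i=aw+\gamma$.

Define $\beta(w)$ like $\beta$, but keeping in $Y_i$ only the digits at positions
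$\geq w_i$, for each $i<k$. Define $\beta^+(w)$ in the same way with positions
$>w_i$. By \eqref{eq:shift},
\begin{equation}\label{eq:chain}
\beta\leq\beta(w),\qquad \beta^+(w)\leq\beta(w')\leq1\quad(w<w').
\end{equation}
Call $w$ \emph{useful} if $w_i\in\Gamma_{\theta_im}$ for all $i<k$ and
$aw+\gamma\in\Delta_{am}\setminus S(\alpha)$.

For useful $w$, condition in $\beta(w)$ on the digits $c_i$ of $Y_i$ at the
positions $w_i$. The vector $\Psi/\prod_iz_{i,w_i}$ reduces to
$\Psi(c_1,\dots,c_{k-1})\in\FF_p^n$. If this reduction is nonzero, some
coordinate of $\Psi$ has valuation $aw+\gamma$. That coordinate is not in
$J(\alpha)$, so $\Theta(\Psi)$ is negligible. If the reduction is zero, the
conditional average is at most $\beta^+(w)$ by \eqref{eq:shift}.

Since $\Psi(c,\dots,c)=(k-1)!\,\nabla F(c)$, the cone $\{\Psi=0\}$ in
$(\ov\FF_p^{\,r})^{k-1}$ meets the diagonal only at $0$. So it has codimension at
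least $r$. It therefore lies in a complete intersection of $r$ forms of degree
$k-1$. By B\'ezout's theorem, it contains a proportion at most
$(k/p)^r\leq p^{-r/2}$ of the $\FF_p$-points. Thus, for useful $w$,
\begin{equation}\label{eq:gain}
\beta(w)\leq p^{-r/2}\beta^+(w)+(\text{negligible}).
\end{equation}

By Proposition~\ref{prop:body}, all but $o(m^\delta)$ points $aw+\gamma$ of
$\Delta_{am}$ satisfy $w_i\in\Gamma_{\theta_im}$ for every $i<k$. Hence, for some
$\gamma$, there are at least $\rho(\alpha)/a^\delta-o(m^\delta)$ useful $w$.
Apply \eqref{eq:chain} and \eqref{eq:gain} to them in increasing order. The
negligible terms can be absorbed, because $\rho(\alpha)=O(m^\delta)$. We get
\[
|\Sigma|\leq Q^{o(1)}\,p^{-r\rho(\alpha)/(2^{k+1}a^\delta)}
\leq Q^{o(1)}\,p^{-q\,\#\cE\,\rho(\alpha)} .
\]

\smallskip
\textbf{Step 4:} Take the geometric mean of these bounds over $I\in\cE$, and
insert it into \eqref{eq:orth}. The integral becomes a product over $I$.
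Multiplication by $I!$ preserves Haar measure, and $a+b=2k-|I|$.
Proposition~\ref{prop:core} gives the bound
$Q^{-\kappa(\cE)+C/\log p+o(1)}$, with $C$ independent of $p$. Let $p$ tend to
infinity.
\end{proof}

\subsection{Lower bound}

\begin{Proposition}\label{prop:lower}
Assume that $F$ vanishes on $K^r$, and that $r$ is sufficiently large in terms of
$k$, $d$ and $s$. Then, for every system $\cE$,
\[
\Pr(\xi\text{ is a solution of }\cE)\geq Q^{-\kappa(\cE)-o(1)} .
\]
\end{Proposition}

\begin{proof}
We prove the assertion for all $s$ and all systems whose members have size at
least $j$, by descending induction on $j$.

Let $j=k-1$. For fixed $u_1,\dots,u_s$ the forms $F_I$ are linear in $x$. On
$V_{2m-1}^n$ they take at most $Q^{\kappa(\cE)+o(1)}$ joint values. Differences
within the largest fiber give the required number of solutions.

Now let $j\leq k-2$, and let $\cT$ be the set of members of $\cE$ of size $j$.
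For each $I\in\cT$ introduce a set $P_I$ of $q$ new indices, with corresponding
new variables $u_i$. The sets $P_I$ are disjoint, so there are $s'=q\,\#\cT$ new
indices in all.

Let $\cN$ consist of the multisets $I+U$ of size at most $k-1$, where $I\in\cE$
and $U$ is a nonempty multiset of new indices, \emph{except} for the multisets
$I+\{i\}$ with $I\in\cT$ and $i\in P_I$. Put
\[
\cE'=(\cE\setminus\cT)\cup\cN .
\]
From now on $\mathcal B_m$ includes the new variables. Let
$\cA\subset\mathcal B_m$ be the set of solutions of $\cE'$. Every member of
$\cE'$ has size at least $j+1$, so by induction
\begin{equation}\label{eq:A}
\#\cA\geq Q^{-\kappa(\cE')-o(1)}\,\#\mathcal B_m .
\end{equation}
For $I\in\cT$ and $i\in P_I$, write $A_i=F_{I+\{i\}}(\xi)$.

\smallskip
\textbf{Step 1:} We linearize the equations in $\cT$. Let $\xi=(x,u)\in\cA$, and
put $x'=\lambda x+\sum t_iu_i$, where $i$ runs over the new indices. For any
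multiset $I$, Taylor's formula gives
\[
F_I(x',u)=\sum_U\lambda^{k-|I|-|U|}\,\frac{t^U}{U!}\,F_{I+U}(x,u).
\]
Here $U$ runs over the multisets of new indices with $|I|+|U|\leq k$. The terms
with $|I|+|U|=k$ vanish, because $F$ vanishes on $K^r$.

If $I\in\cE'$, then all the other multisets $I+U$ lie in $\cE'$, so
$F_I(x',u)=0$. If $I\in\cT$, only the terms $U=\emptyset$ and $U=\{i\}$ with
$i\in P_I$ remain. Hence $(x',u)$ is a solution of $\cE\cup\cN$ whenever
\begin{equation}\label{eq:linear}
\lambda F_I(\xi)+\sum_{i\in P_I}t_iA_i=0\qquad\text{for all }I\in\cT .
\end{equation}

\smallskip
\textbf{Step 2:} We show that the linear forms in \eqref{eq:linear} usually have
a large image. Fix $0<\epsilon<1$, and use the notation of Section~3 with
$a=2k-j-1$ and $b=1+\epsilon$. For $I\in\cT$ put
\[
R_I(\xi)=\Big\{\sum_{i\in P_I}t_iA_i\ \Big|\ t_i\in V_{bm+m^{2/3}}\Big\}.
\]
Give the $t_i$ independent laws $\mu_b$. Then $1/\#R_I(\xi)$ is at most the
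probability that two independent copies of $\sum t_iA_i$ coincide. Thus
\[
\frac1{\#R_I(\xi)}\leq
\int_{\widehat K}\prod_{i\in P_I}\widehat\mu_b(\alpha(A_i\,\cdot))^2\,d\alpha .
\]
The integrand is negligible unless every $A_i$ lies in $J(\alpha)$.

Apply Proposition~\ref{prop:upper} to $\cE'\cup\{I+\{i\}\mid i\in P_I\}$. In view
of \eqref{eq:A}, each value of $(A_i)_{i\in P_I}$ is taken on a proportion at
most $Q^{-qa^\delta+o(1)}$ of $\cA$. By \eqref{eq:J}, the mean of $1/\#R_I$ on
$\cA$ is at most $Q^{o(1)}\int p^{-q\rho(\alpha)}d\alpha$. By
Proposition~\ref{prop:core}, with $p$ tending to infinity, this mean is at most
$Q^{-(a+b)^\delta+o(1)}$.

Fix $\tau>0$ with $\tau\,\#\cT<\epsilon^\delta$. By Markov's inequality, for
large $m$ at least half of the $\xi\in\cA$ satisfy
\[
\#R_I(\xi)\geq Q^{(a+b)^\delta-\tau}\qquad\text{for all }I\in\cT .
\]

\smallskip
\textbf{Step 3:} Take such a $\xi$. For $\lambda\in V_{\epsilon m}$, consider the
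translate of $\prod_{I\in\cT}R_I(\xi)$ by $(\lambda F_I(\xi))_{I\in\cT}$. There
are $Q^{\epsilon^\delta+o(1)}$ values of $\lambda$, and all the translates lie in
$(V_{(a+b)m+o(m)})^{\cT}$. By the choice of $\tau$, two of them meet. So
\eqref{eq:linear} has a solution with $0\neq\lambda\in V_{\epsilon m+1}$ and
$t_i\in V_{bm+m^{2/3}+1}$.

By the pigeonhole principle, \eqref{eq:linear} also has at least
$Q^{s'-\kappa(\cT)-o(1)}$ solutions with $\lambda=0$ and $t_i\in V_m$. Adding
these to the first solution, we get that many solutions with
\[
0\neq\lambda\in V_{\epsilon m+1},\qquad t_i\in V_{(1+2\epsilon)m}.
\]
By Step~1, each gives a solution $(x',u)$ of $\cE\cup\cN$. It lies in
$\mathcal B_{m'}$ for every integer $m'\geq(1+2\epsilon)m$.

Since $\lambda\neq0$, the point $\xi$ is determined by $(x',u)$ and
$(\lambda,t)$. There are at most $Q^{s'+O(\epsilon)}$ possible pairs
$(\lambda,t)$. Therefore $\cE\cup\cN$ has at least
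$\#\cA\cdot Q^{-\kappa(\cT)-O(\epsilon)}$ solutions in $\mathcal B_{m'}$, with
implied constants independent of $\epsilon$. Given $m'$, take
$m=\lfloor m'/(1+2\epsilon)\rfloor$. Using \eqref{eq:A} and letting $\epsilon$
tend to $0$, we obtain
\begin{equation}\label{eq:first}
\Pr(\xi\text{ is a solution of }\cE\cup\cN)
\geq Q^{-\kappa(\cE)-\kappa(\cN)-o(1)} .
\end{equation}

\smallskip
\textbf{Step 4:} Finally we remove the new variables. Let $\mathbf 1_{\cE}$ be
the indicator function of the solutions of $\cE$. Let $\varpi$ be the conditional
probability that $\xi$ solves $\cN$, given the old variables. The left side of
\eqref{eq:first} is $\EE(\mathbf 1_{\cE}\varpi)$.

Take two independent copies of the new variables, and apply
Proposition~\ref{prop:upper} to the union of $\cE$ and the two copies of $\cN$.
This gives
\[
\EE(\mathbf 1_{\cE}\varpi^2)\leq Q^{-\kappa(\cE)-2\kappa(\cN)+o(1)} .
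\]
By the Cauchy--Schwarz inequality,
\[
\EE(\mathbf 1_{\cE})\geq
\frac{\EE(\mathbf 1_{\cE}\varpi)^2}{\EE(\mathbf 1_{\cE}\varpi^2)}
\geq Q^{-\kappa(\cE)-o(1)} .
\]

The induction has at most $k-1$ steps, and each step adds at most $q(s+1)^{k}$
indices to the $s$ already present. So Proposition~\ref{prop:upper} has been
applied only to systems whose size is effectively bounded in terms of $k$, $d$
and the initial $s$. This is the only condition on $r$.
\end{proof}

\section{Rational points with bounded height}

\subsection{Reduction to finitely many admissible pairs}

\begin{Proposition}\label{prop:cover}
Fix $n\geq2$ and $\epsilon>0$. There are an integer $M\geq1$ and finitely many
admissible pairs of degree at most $(1+\epsilon)M$ with the following property.
For every $m\geq1$, each $x\in\PP^{n-1}(K)$ with $h(x)\leq mM$ has homogeneous
coordinates in $V(m\ov D)$ for one of these pairs $\ov D$.
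\end{Proposition}

\begin{proof}
Let $T\geq1$ be an integer, and let $h(x)\leq T$. All constants below are
independent of $x$ and $T$.

\smallskip
\textbf{Step 1:} Let $\ov M_1,\dots,\ov M_d$ be $C^\infty$-hermitian line bundles
on a model of a finite extension of $K$ lying over $B$. Define
$h_{\ov M_1,\dots,\ov M_d}(x)$ by the formula for $h$, with $\ov M_i$ in place of
$\ov H_i$. Then
\begin{equation}\label{eq:allheights}
h_{\ov M_1,\dots,\ov M_d}(x)=O(T).
\end{equation}
Indeed, by multilinearity we may assume that the $\ov M_i$ are ample. The
pull-back of our polarization is fine, and its height is a constant multiple of
$h$. So (R1) applies.

\smallskip
\textbf{Step 2:} The Weil divisor class group $\Cl(B)$ is finitely generated
\cite[Chapter~2, \S7]{La}. We claim that the class of $D_x$ in $\Cl(B)\otimes\RR$
has norm $O(T)$.

By \cite{dJ} there is an alteration $\pi:B'\to B$ with $B'$ regular and
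projective. Let $D'_x$ be the divisor defined on $B'$ by the coordinates of $x$.
Since $\pi_*D'_x=(\deg\pi)D_x$, it suffices to bound the class of $D'_x$ in the
finite-dimensional space $\Pic(B')\otimes\RR$.

Take an ample $\ov A$ on $B'$. Consider the real linear combinations $\ov M$ of
$C^\infty$-hermitian line bundles with $c_1(\ov M)\wedge c_1(\ov A)^{d-1}=0$. For
such $\ov M$, the number $(\ov L\cdot\ov M\cdot\ov A^{d-1})$ does not depend on
the metric of $L$. It defines a linear form on $\Pic(B')\otimes\RR$, whose value
at $D'_x$ is $h_{\ov M,\ov A,\dots,\ov A}(x)=O(T)$.

It remains to see that these linear forms have no common zero $c\neq0$. Let $c$
be a common zero. Taking for $\ov M$ the trivial bundle with a constant metric,
we find $(c_\QQ\cdot A_\QQ^{d-1})=0$. The components of $B'(\CC)$ are Galois
conjugate, so this degree vanishes on each of them. Solving the Laplace equation,
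we can lift $c$ to one of our classes $\ov M$. Then
$(\ov M^2\cdot\ov A^{d-1})=0$, and (R4) gives $c=0$.

\smallskip
\textbf{Step 3:} Choose prime divisors $E_1,\dots,E_e$ generating $\Cl(B)$, with
conjugation-invariant smooth Green functions $g_i\geq0$. By Step~2 we can scale
the coordinates of $x$ so that $D_x=\sum a_iE_i$ with $a_i=O(T)$.

Let $\omega$ be the curvature form of an ample hermitian line bundle on $B$. The
function $\varphi=g_x-\sum a_ig_i$ extends to a $CT\omega$-plurisubharmonic
function on $B(\CC)$, for a constant $C$. By \eqref{eq:allheights},
$\int\varphi\,\omega^d=O(T)$.

The components of $B(\CC)$ correspond to the complex embeddings of the ring of
integers $H^0(B,\OO_B)$. By Dirichlet's unit theorem, we can multiply $x$ by a
unit of this ring so that the averages of $\varphi$ on the components differ by
$O(1)$. These averages are then $O(T)$. By (R5), so is the supremum of $\varphi$
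on each component.

Enlarging $C$, we see that $((a_i)/T,\varphi/T)$ belongs to the following set
$\mathcal K$. It consists of the $(b,\psi)\in[-C,C]^e\times L^1(B(\CC))$ such
that $\psi$ is conjugation-invariant and $C\omega$-plurisubharmonic, its supremum
on each component lies in $[-C,C]$, and the pair
\[
\ov E(b,\psi)=\Big(\sum b_iE_i,\ \sum b_ig_i+\psi\Big)
\]
has degree at most $1$. By (R5), $\mathcal K$ is compact.

\smallskip
\textbf{Step 4:} Let $(b,\psi)\in\mathcal K$. Since $\psi$ is upper
semicontinuous and integrable, there are rational numbers $b_i'>b_i$ and a
continuous conjugation-invariant function $\psi'>\psi$ with
$\deg\ov E(b',\psi')\leq1+\epsilon/2$. By Hartogs' lemma, $(b',\psi')$ dominates
every element of a neighborhood of $(b,\psi)$ in $\mathcal K$.

By compactness we obtain finitely many pairs $\ov E=\ov E(b',\psi')$ with the
following property. For every integer $T\geq1$, each point of height at most $T$
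has coordinates in $V(T\ov E)$ for one of them.

Discard those $\ov E$ for which $V(T\ov E)=\{0\}$ for all integers $T\geq1$. If
$M$ is sufficiently divisible, then for each remaining $\ov E$ the divisor of
$M\ov E$ has integer coefficients, and $V(M\ov E)$ contains some $f\neq0$. Fix an
admissible pair $\ov D_0$ on $B$, and put
\[
\ov D=M\ov E+\widehat{\zeros}(f)+\ov D_0 .
\]
This pair is admissible. Its degree is at most $(1+\epsilon)M$ when $M$ is large.
Finally, $f^{-m}V(mM\ov E)\subset V(m\ov D)$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}
Put $c=n$ if $X=\PP^{n-1}$, and $c=n-k^\delta$ if $X$ is a hypersurface as in
Theorem~\ref{thm:B}. In all cases $c\geq2$. In Theorem~\ref{thm:B}(1) we take
$r=n$. In Theorem~\ref{thm:B}(2) we choose coordinates so that the given linear
space is $\PP(K^{r_1})$.

\smallskip
\emph{The upper bound.} For any admissible pair, the affine cone over $X$ has at
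most $Q^{c+o(1)}$ points in $V_m^n$. This is Proposition~\ref{prop:body} or
Theorem~\ref{thm:box}(1). For the pairs in Proposition~\ref{prop:cover} we have
$v\leq\sigma(1+\epsilon)^\delta M^\delta$, by Proposition~\ref{prop:sigma}. As
$\epsilon$ is arbitrary,
\begin{equation}\label{eq:up}
\log N(X,T)\leq(c\sigma+o(1))T^\delta .
\end{equation}
This proves Theorem~\ref{thm:B}(1). It also applies to $\PP^1$, with $c=2$.

\smallskip
\emph{The lower bound.} Now let $X$ be as in Theorem~\ref{thm:A} or
Theorem~\ref{thm:B}(2). We must show that most small solutions have few small
scalar multiples. Fix $0<\tau<1$. Since $c\geq2$ and $\delta\geq2$,
\[
c':=\max_{\tau\leq t\leq1}\big(c(1-t)^\delta+\min\{2t^\delta,1\}\big)<c .
\]
Choose $0<\epsilon<\tau$ with $c(1-\epsilon)>c'$. By
Proposition~\ref{prop:sigma} there is an admissible pair, of degree $\ell$, with
$v\geq(1-\epsilon)\sigma\ell^\delta$. Put $R=\exp(\sigma(\ell m)^\delta)$. By
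Proposition~\ref{prop:body} or Theorem~\ref{thm:box}(2), the cone over $X$ has at
least $R^{c(1-\epsilon)-o(1)}$ nonzero points in $V_m^n$. They represent points
of height at most $\ell m$.

If $x$ and $\lambda x$ are two such vectors, then
\[
h(1:\lambda)+h(x)\leq h(V_m)\leq\ell m .
\]
Apply \eqref{eq:up} to $\PP^1$, and note that $\#V_m\leq R^{1+o(1)}$. We find
that a point of height $(1-t)\ell m$ has at most
$R^{\min\{2t^\delta,1\}+o(1)}$ representatives in $V_m^n$, uniformly for
$t\in[0,1]$.

Divide $[\tau,1]$ into $O(m)$ intervals of length at most $1/m$, and use
\eqref{eq:up} for $X$ on each. The points with $t\geq\tau$ account for at most
$R^{c'+o(1)}$ vectors, which is a vanishing proportion of the total. Every other
point accounts for at most $R^{2\tau^\delta+o(1)}$ vectors. Hence
\[
N(X,\ell m)\geq R^{\,c(1-\epsilon)-2\tau^\delta-o(1)} .
\]
Since $N(X,T)$ is monotone in $T$ and $\tau$ is arbitrary, both theorems follow.
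\qed

\section{Height zeta functions and remarks}

\subsection{The abscissa of convergence}
In analogy with the zeta functions of \cite[\S7]{Mo}, put
\[
\zeta_X(s)=\sum_{x\in X(K)}\exp\big(-s\,h(x)^{\delta}\big).
\]
When $X(K)$ is infinite, the abscissa of convergence of this Dirichlet series is
$\limsup T^{-\delta}\log N(X,T)$. So our theorems give the following.

\begin{Corollary}
The abscissa of convergence of $\zeta_X$ is $n\sigma$ for $X=\PP^{n-1}$ with
$n\geq2$. It is $(n-k^\delta)\sigma$ for a hypersurface as in
Theorem~\textup{\ref{thm:B}(2)}.
\end{Corollary}

\subsection{Remarks}

\begin{Remark}
Suppose that $\ov H_1=\dots=\ov H_d=\ov H$ is nef and big. The arithmetic
Khovanskii--Teissier inequality \cite[\S2]{Ik} gives
$(\ov L\cdot\ov H^d)^\delta\geq(\ov L^\delta)(\ov H^\delta)^d$ for nef $\ov L$.
Equality holds for multiples of $\ov H$, so
$\sigma^{-1}=\delta!\,(\ov H^\delta)^d$. For $\OO(1)$ on $\PP^1_\ZZ$ with the
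Fubini--Study metric, $(\ov H^2)=1/2$ and $\sigma=1$.
\end{Remark}

\begin{Remark}
A smooth hypersurface satisfies the hypothesis of Theorem~\ref{thm:B}(2) in each
of the following cases.
\begin{enumerate}
\item $n$ is large in terms of $k$ and $d$, and $K$ is replaced by a suitable
finite extension, with any fine polarization. Indeed, $X_{\ov K}$ then contains
a $\PP^{r_1-1}$; see \cite{HMP}.
\item $k$ is odd, $X$ is defined over a number field $K_0\subset K$, and $n$ is
large in terms of $k$, $d$ and $K_0$. Then $X$ contains a $K_0$-rational
$\PP^{r_1-1}$ by Birch \cite{Bi1}.
\end{enumerate}
Case (2) and the preceding remark give the example in the Introduction.
\end{Remark}

\begin{Remark}
Our results determine $\log N(X,T)$ asymptotically, but not $N(X,T)$ itself. The
linear space is essential to our proof of the lower bound, and the resulting
value of $r_1$ is much larger than $r_0$. We do not know whether
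Theorem~\ref{thm:B}(2) remains true for all smooth $X$ with $n\geq r_0$ and
$X(K)\neq\emptyset$.
\end{Remark}

\end{document}
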